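\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centertableaux]{ytableau}
\ytableausetup{smalltableaux}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bx}[1]{\langle #1\rangle}

\title{Actions of the symmetric group and of the cactus group\\ on shifted tableau crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rodrigues proved that the partial Schützenberger involutions give an action of the cactus group on the shifted tableau crystals of Gillespie, Levinson and Purbhoo, and that its reflection operators fail the braid relations. We extend this action to a larger group containing the symmetric group, by adding involutions that change at most one prime of a rectified tableau. This yields a shifted Lascoux--Schützenberger action, which we prove to be unique. We then classify all coplactic actions of the cactus group that are compatible with weights and strings, and we determine which of them satisfy the braid relations.

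\medskip
\noindent\textbf{Keywords:} shifted tableaux, crystal reflection operators, braid relations, cactus group
\end{abstract}

\section{Introduction}

Two groups act on the type $A$ crystal of Young tableaux in the alphabet $[n]$. The symmetric group $\mathfrak S_n$ acts by the reflection operators of Lascoux and Schützenberger \cite{LS}, which Kashiwara generalized to all normal crystals \cite{Kas}. The cactus group $J_n$ \cite{HK} acts by the Schützenberger involutions of the subintervals of $[n]$, as shown by Halacheva \cite{Hal,HKRW}. The second action contains the first, since the intervals with two letters give the reflection operators. It therefore factors through the \emph{reduced cactus group}, the quotient of $J_n$ by the braid relations. All these operators are \emph{coplactic}, that is, they commute with the \emph{jeu de taquin}.

For shifted tableaux, coplactic raising and lowering operators were constructed by Gillespie, Levinson and Purbhoo \cite{GL,GLP}. They form the \emph{shifted tableau crystal} $\B(\lambda/\mu,n)$. Rodrigues \cite{R1,R2} proved that $J_n$ acts on it by the partial shifted Schützenberger involutions $\eta_{p,q}$. She also showed that the reflection operators $\sigma_i=\eta_{i,i+1}$ violate the braid relations, so that her action does not restrict to one of $\mathfrak S_n$. Equivalently, her shifted Bender--Knuth involutions \cite{R3} violate the relation $(t_1t_2)^6=1$ of Berenstein and Kirillov \cite{BK}. Actions of $\mathfrak S_n$ on shifted tableaux with other conventions for the primes do arise from the crystals of \cite{AO,HPS,MT}, but these are different crystals. To our knowledge, no coplactic action of $\mathfrak S_n$ on $\B(\lambda/\mu,n)$ has been given.

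We introduce coplactic weight-preserving involutions $\gamma_{p,q}$, which change at most one prime after rectification (Definition \ref{def:gamma}). With them, Rodrigues's action extends to a group $\widetilde J_n$ that contains both $J_n$ and $\mathfrak S_n$. The operators $\varsigma_i=\sigma_i\gamma_{i,i+1}$ satisfy the braid relations (Theorem \ref{thm:braid}), and they are the only coplactic reflection operators that do (Theorem \ref{thm:unique}). Hence the reduced cactus group acts, as it does in type $A$. We then show that there are no further possibilities on longer intervals. In any coplactic action of $J_n$ compatible with weights and strings (Definition \ref{def:local}), an interval $[p,q]$ with at least three letters acts on each of its components as $\eta_{p,q}$ or as $\eta_{p,q}\gamma_{p,q}$, and all such choices occur. We do not determine the kernels or the orbits of these actions.

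Section \ref{sec:back} recalls the results that we use. Section \ref{sec:gamma} constructs the involutions $\gamma_{p,q}$, and Section \ref{sec:sym} treats the symmetric group. The main result (Theorem \ref{thm:main}), consisting of the extension and the classification, is proved in Section \ref{sec:cactus}.

\section{Background}\label{sec:back}

Our conventions are those of \cite{GLP,R1}. A strict partition $\nu$, with $\ell(\nu)$ parts, is identified with its shifted shape in English notation. We write $\bx{j,m}$ for the $m$-th box of row $j$, counted from the main diagonal. It lies on the $m$-th diagonal, and the box above it is $\bx{j-1,m+1}$.

A \emph{tableau} of shape $\lambda/\mu$ is a filling by $1'<1<\dots<n'<n$ with weakly increasing rows and columns, in which no primed entry repeats in a row and no unprimed entry repeats in a column. By the \emph{letter} $i$ we mean either $i$ or $i'$. The \emph{reading order} runs through the rows from bottom to top, each from left to right. A tableau is in \emph{canonical form} if the first occurrence of each letter is unprimed. Priming some of these first occurrences gives its \emph{representatives}, which are again tableaux. Let $\B(\lambda/\mu,n)$ be the set of tableaux in canonical form. The weight $\wt(T)$ lists the multiplicities of the letters, and $\alpha_1,\dots,\alpha_{n-1}\in\mathbb Z^n$ are the simple roots. We write $T^{p,q}$ for the subtableau on the letters $p,\dots,q$, and $T^i=T^{i,i}$.

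A tableau in a single letter is a \emph{strip}. In a strip, a box with a neighbour below it is primed, and a box with a neighbour on its left is unprimed. Hence a strip meets each diagonal at most once. Its \emph{standardization} numbers the primed boxes from top to bottom, and then the unprimed boxes in reading order. It is the same for both representatives, and it determines the strip: in canonical form, the primed entries are those which are smaller, in the standardization, than the entry of the first box in reading order.

\subsection{The shifted tableau crystal}

The set $\B(\lambda/\mu,n)$ carries raising operators $E_i,E_i'$ and their partial inverses $F_i,F_i'$, for each \emph{colour} $1\le i<n$. We use the following facts; see \cite{GLP}, \cite[Section 2.3]{GL} and \cite[Section 3]{R1}.
\begin{enumerate}
\item[(C1)] The operators of colour $i$ depend only on $T^{i,i+1}$ and modify only $T^{i,i+1}$. The raising operators add $\alpha_i$ to the weight. All operators commute with the shifted \emph{jeu de taquin} of \cite{Sag,Wor}.
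\item[(C2)] The crystal $\B(\nu,n)$ is connected. It has a unique highest weight element $Y_\nu$, which is its only element of weight $\nu$. Rectification maps each connected component of $\B(\lambda/\mu,n)$ isomorphically onto some $\B(\nu,n)$.
\item[(C3)] The Schützenberger involution $\eta$ of $\B(\nu,n)$ reverses the weight, and satisfies $\eta F_i\eta=E_{n-i}$ and $\eta F_i'\eta=E_{n-i}'$.
\end{enumerate}

A \emph{$[p,q]$-component} is a connected component for the colours $p,\dots,q-1$. By (C1) and (C2), after renumbering the letters it is isomorphic to some $\B(\kappa,q-p+1)$, and the isomorphism is unique. We call $\kappa$ its \emph{shape}. A bijection between two components of the same shape and number of letters thus \emph{induces} a permutation of $\B(\kappa,q-p+1)$.

The $[i,i+1]$-components are the \emph{$i$-strings}. A string is \emph{separated} if its shape has two rows, and \emph{collapsed} otherwise. Its highest and lowest weight elements are its \emph{top} and its \emph{bottom}. A tableau is \emph{$i$-highest} if it is the top of its $i$-string.

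Suppose that a permutation $\xi$ of $\B(\kappa,q-p+1)$ is given for every $\kappa$. We denote by $\xi_{p,q}$ the permutation of $\B(\lambda/\mu,n)$ that preserves each $[p,q]$-component and induces $\xi$ on it. It applies the coplactic extension of $\xi$ to $T^{p,q}$ and leaves the other letters alone. For $\xi=\eta$ this is Rodrigues's operator $\eta_{p,q}$. Operators attached to disjoint intervals commute. If $[l,m]\subseteq[p,q]$, the uniqueness of the isomorphisms shows that $\xi_{l,m}$ induces $\xi_{l-p+1,m-p+1}$ on each $[p,q]$-component. So a relation among operators supported in $[p,q]$ may be checked on the crystals $\B(\kappa,q-p+1)$.

\begin{lema}\label{lem:eta}
The involution $\eta$ of $\B(\nu,k)$ maps each $[p,q]$-component onto a $[k+1-q,k+1-p]$-component of the same shape, and it induces $\eta$.
\end{lema}

\begin{proof}
By (C3), the image is a component, and the resulting bijection $\B(\kappa,q-p+1)\to\B(\kappa',q-p+1)$ reverses weights, arrows and colours. Its composite with $\eta$ is an isomorphism, hence the identity by (C2).
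\end{proof}

\subsection{The shifted Bender--Knuth involutions}

In an \emph{outer slide} of a standard skew tableau, a hole starts at an outer corner and is repeatedly exchanged with the larger of the entries above it and on its left. When it has no such neighbour, its box is \emph{vacated}. Slides commute with standardization, so they take strips to strips.

The \emph{shifted Bender--Knuth involution} $t_i$ \cite{R3} applies the shifted tableau switching of \cite{CNO} to $T^i$ and $T^{i+1}$. It can be computed as follows (see \cite[Section 2.2]{R3} and \cite[Section 2]{Hai}). Perform outer slides on the standardization of $T^i$ into the boxes of $T^{i+1}$, taken in the order of standardization. The result is the standardization of $t_i(T)^{i+1}$. The vacated boxes, numbered in the order in which they appear, form the standardization of $t_i(T)^i$. The other letters do not change. By \cite[Section 4.1]{R3},
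\begin{equation}\label{eq:evac}
\eta=t_1(t_2t_1)\cdots(t_{k-1}\cdots t_1)\qquad\text{on }\B(\nu,k).
\end{equation}

\section{An involution that changes one prime}\label{sec:gamma}

Suppose that $\ell(\nu)=k\ge2$. Put $c=\nu_k$ and $\bar\nu=(\nu_1-c,\dots,\nu_{k-1}-c)$. The letters of a tableau increase strictly along each diagonal. Hence, for $T\in\B(\nu,k)$, the first $c$ entries of row $i$ are all equal to $i$. Deleting these entries from every row and passing to the canonical form defines a map
\[
\pi:\B(\nu,k)\longrightarrow\B(\bar\nu,k).
\]

\begin{lema}\label{lem:fibre}
Let $U\in\B(\bar\nu,k)$, and let $j$ be the unique letter missing from its main diagonal. If $j$ does not occur in $U$, then $\pi^{-1}(U)$ has one element. Otherwise it has two elements, which differ only in the prime on the first letter $j$ outside the first $c$ diagonals.
\end{lema}

\begin{proof}
An element of $\pi^{-1}(U)$ is obtained by attaching $c$ diagonals to a representative of $U$. The only boxes of $U$ adjacent to the attached ones are those of its main diagonal, which become the boxes $\bx{i,c+1}$. For $i<j$, this box has the letter $i$ and an $i$ on its left, so it must be unprimed. For $i\ge j$, it has the letter $i+1$ and an $i+1$ below it, so it must be primed. These boxes are the first occurrences in $U$ of the letters other than $j$, and there are no further conditions.
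\end{proof}

\begin{defin}\label{def:gamma}
If $\ell(\nu)=k$, let $\gamma$ be the involution of $\B(\nu,k)$ that exchanges the elements of each two-element fibre of $\pi$ and fixes the other tableaux. If $\ell(\nu)<k$, let $\gamma=\id$.
\end{defin}

Thus $\gamma$ preserves the weight. When $\ell(\nu)=k$,
\begin{equation}\label{eq:moved}
\gamma(T)\ne T\iff\text{every entry of $\wt(T)$ is greater than $\nu_k$}.
\end{equation}

\begin{ex}\label{ex:gamma}
For $\nu=(5,3,1)$ and the following $T$ we have $j=3$, and
\[
T=\begin{ytableau}1&1&1&1&3'\\ \none&2&2&3'\\ \none&\none&3\end{ytableau}\,,\qquad
\pi(T)=\begin{ytableau}1&1&1&3'\\ \none&2&3\end{ytableau}\,,\qquad
\gamma(T)=\begin{ytableau}1&1&1&1&3'\\ \none&2&2&3\\ \none&\none&3\end{ytableau}\,.
\]
\end{ex}

\begin{prop}\label{prop:pi}
Let $\ell(\nu)=k$ and $T\in\B(\nu,k)$. Then $\pi t_{k-1}(T)=t_{k-1}\pi(T)$, and the numbers of primes in $T$ and in $t_{k-1}(T)$ differ by one.
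\end{prop}

\begin{proof}
Put $r=k-1$, $A=T^r$ and $B=T^k$. Let $p_A$ and $p_B$ be their numbers of primes. The corresponding strips $\bar A$ and $\bar B$ of $\pi(T)$ arise by deleting $\bx{r,1},\dots,\bx{r,c}$ from $A$ and the whole of row $k$ from $B$, and their standardizations are the induced ones. We keep the coordinates of $T$ for their boxes.

The strip $A$ slides first into the primed boxes of $B$, then into the $c$ boxes of row $k$, and then into the other boxes of $B$. The strip $\bar A$ slides into the same sequence of boxes with row $k$ omitted. We claim that once the slides into row $k$ have been made:
\begin{quote}
$(*)$ the part of $A$ in the first $r$ rows coincides with $\bar A$, with the same relative order of entries, and the two lists of vacated boxes differ only by the insertion of $\bx{r,1},\dots,\bx{r,c}$.
\end{quote}
The later slides do not involve row $k$, so $(*)$ gives the first assertion. For the second, we record when $\bx{r,1}$ is vacated and which entry arrives at $\bx{k,1}$.

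The slides into primed boxes above row $r$ are identical for $A$ and $\bar A$, and they do not touch row $r$. After them, the last row of $A$ consists of $\bx{r,1},\dots,\bx{r,z}$ for some $z\ge c$. Its entries $a_1<\dots<a_z$ are consecutive in the standardization. The primed entries are smaller than these, and the other unprimed entries are larger. Since $A$ is a strip, it has no box $\bx{r-1,m}$ with $m\le z$, and $\bx{r-1,z+1}$ is primed if it belongs to $A$.

\emph{Case 1: $B$ has no primed box in row $r$.} The box $\bx{r,c+1}$ lies above $\bx{k,c}$, so it is not in $B$, and $z\ge c+1$. In the slide into $\bx{k,m}$, the entry $a_{m+1}$ moves down. The box $\bx{r-1,m+2}$ above the hole is then primed or outside $A$, so $a_1$ moves right, and $\bx{r,m}$ is vacated. After these $c$ slides, the boxes $\bx{r,c+1},\dots,\bx{r,z}$ hold $a_1,a_{c+2},\dots,a_z$, and the higher rows are unchanged. This proves $(*)$. Exactly $p_B$ boxes are vacated before $\bx{r,1}$, and $\bx{k,1}$ holds $a_2$. So the new strips have $p_B$ and $p_A+1$ primes.

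\emph{Case 2: $\bx{r,z+1}$ is a primed box of $B$, and the box above it is an unprimed box of $A$.} That unprimed entry moves down in both $A$ and $\bar A$, and the two slides coincide. Now $A$ is a strip whose last row starts with $a_1$ at $\bx{r,1}$ and has $z+1\ge c+1$ boxes. We conclude as in Case 1.

\emph{Case 3: $\bx{r,z+1}$ is a primed box of $B$, and $\bx{r-1,z+2}$ is primed or outside $A$.} Then $\bx{r-1,z+1}\notin A$, since otherwise its right neighbour would be an unprimed box of $A$. The slide into $\bx{r,z+1}$ therefore moves $a_1,\dots,a_z$ to the right and vacates $\bx{r,1}$. In the slide into $\bx{k,m}$, the entry $a_m$ moves down, and the hole stops at $\bx{r,m+1}$ if $m<z$. If $z>c$, the outcome satisfies $(*)$, because the slide of $\bar A$ into $\bx{r,z+1}$ moves $a_{c+1},\dots,a_z$ to the right and vacates $\bx{r,c+1}$. If $z=c$, the last hole reaches $\bx{r,c+1}$ with no entry on its left. From there it follows the slide of $\bar A$ into that box, and $(*)$ holds again. Exactly $p_B-1$ boxes are vacated before $\bx{r,1}$, and $\bx{k,1}$ holds $a_1$. So the new strips have $p_B-1$ and $p_A$ primes.
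\end{proof}

\begin{prop}\label{prop:gamma}
On $\B(\nu,k)$, the involution $\gamma$ has the following properties.
\begin{enumerate}
\item It commutes with $t_1,\dots,t_{k-1}$, and hence with $\eta$.
\item It maps each $[p,q]$-component onto a $[p,q]$-component of the same shape, and it induces either $\id$ or $\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\ell(\nu)=k$. By Proposition \ref{prop:pi}, the involution $t_{k-1}$ permutes the fibres of $\pi$, so it commutes with $\gamma$. This settles the case $k=2$, and we proceed by induction on $k$.

A $[1,k-1]$-component consists of all tableaux with a given strip $T^k$. Let $\kappa$ be the shape of the component. If $\kappa_{k-1}>c$, the letter $j$ of Lemma \ref{lem:fibre} is $k$. Then $\gamma$ changes only $T^k$, in a way that depends only on $T^k$, and it induces $\id$. If $\kappa_{k-1}=c$, the same letter $j<k$ is attached to $T$ and to $T^{1,k-1}$. Then $\gamma$ preserves the component and induces $\gamma$. This proves the second property for $[1,k-1]$. By induction $\gamma$ commutes with $t_1,\dots,t_{k-2}$, and by \eqref{eq:evac} it commutes with $\eta$.

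Conjugating by $\eta$ and using Lemma \ref{lem:eta} gives the second property for $[2,k]$. Every proper subinterval lies in $[1,k-1]$ or in $[2,k]$, so induction finishes the proof.
\end{proof}

Lemma \ref{lem:eta} and Proposition \ref{prop:gamma} immediately give the following relations.

\begin{cor}\label{cor:rel}
Suppose that $\xi$ commutes with $\eta$ and with $\gamma$ on every $\B(\kappa,q-p+1)$. Then, on $\B(\nu,k)$ with $k\ge q$,
\[
\eta\,\xi_{p,q}=\xi_{k+1-q,\,k+1-p}\,\eta\qquad\text{and}\qquad\gamma\,\xi_{p,q}=\xi_{p,q}\,\gamma .
\]
\end{cor}

\section{The symmetric group action on the shifted tableau crystal}\label{sec:sym}

\subsection{The reflection operators}

Let $y>z\ge1$. An element of $\B((y,z),2)$ has first row $1^x(2')^e2^{y-x-e}$ and second row $2^z$, where $e\in\{0,1\}$ and $z+1\le x+e\le y$. Denote it by $(x,e)$. The top is $(y,0)$, the bottom is $(z,1)$, and each intermediate weight occurs twice. The involution $\gamma$ exchanges the two tableaux of each intermediate weight. By Proposition \ref{prop:pi}, the involution $\eta=t_1$ sends $(x,e)$ to $(y+z-x,1-e)$. In a collapsed string each weight occurs once.

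\begin{defin}\label{def:refl}
Put $\varsigma_i=\eta_{i,i+1}\gamma_{i,i+1}$. On a separated $i$-string it exchanges the top and the bottom, and otherwise it is given by
\[
(x,e)\longmapsto(y+z-x,\,e).
\]
On a collapsed $i$-string it is the only permutation that exchanges the multiplicities of $i$ and $i+1$.
\end{defin}

On a separated string, the lowering operators are $F_i(x,e)=(x-1,e)$ and $F_i'(x,0)=(x-1,1)$, whenever these are tableaux \cite[Section 1.2]{GLP}. So if $m=\wt_i(T)-\wt_{i+1}(T)\ge0$, then
\[
\varsigma_i(T)=\begin{cases}F_i^m(T)&\text{if this is defined,}\\ F_i'F_i^{m-1}(T)&\text{otherwise.}\end{cases}
\]
For straight two-row shapes in two letters, the reflection of the crystals in \cite{AO,HPS} is given by the same rule. What concerns us here is its coplactic extension.

For each pair of opposite weights, a weight-reversing involution of $\B(\kappa,2)$ agrees with $\eta$ or with $\eta\gamma$ on the tableaux of those weights. It therefore commutes with $\eta$ and $\gamma$, and Corollary \ref{cor:rel} applies to it.

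\subsection{Tableaux with two rows and three letters}

Let $a>b\ge1$. A tableau $T\in\B((a,b),3)$ has rows
\[
1^x\,(2')^e\,2^{y-x-e}\,(3')^f\,3^{a-y-f}\qquad\text{and}\qquad 2^z\,3^{b-z},
\]
with $e,f\in\{0,1\}$. If $\wt(T)=(x,u,v)$, we write $T=(x,u,v;z,e,f)$. Note that $y=x+u-z=a+b-v-z$. If $x=0$, then $z=e=0$. If $x\ge1$, the conditions for a tableau in canonical form are
\begin{equation}\label{eq:ineq}
z+1\le x+e\le y,\qquad b+1\le y+f\le a,\qquad e\le z\le b-f .
\end{equation}
The $1$-string of $T$ has shape $(y,z)$ and is determined by $(v,z,f)$. We denote it by $S(v,z,f)$.

\begin{lema}\label{lem:t2}
If $x\ge1$, then
\[
t_2(x,u,v;z,e,f)=(x,v,u;z^*,f,e),\qquad\text{where } z^*=\min(b,\,x+e+f-1)-z .
\]
In particular, $z^*=b-z$ at the top of a separated $1$-string, and $z^*=f$ at its bottom.
\end{lema}

\begin{proof}
We slide $A=T^2$ into the boxes of $T^3$. If $f=1$, the first slide moves the first row of $A$ one step to the right and vacates a box of the first row. In either case the first row of $A$ now occupies the positions $x+f+1,\dots,y+f$, and its unprimed entries start at position $x+e+f+1$.

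Next come the slides into $\bx{2,m}$, for $z<m\le b$. As long as $m\le x+e+f-1$, the hole never lies below an unprimed entry. So the $z$ entries of the second row move right. The hole then stops at $\bx{2,m-z}$, because $m-z+1\le x+f$. For $m\ge x+e+f$, the box $\bx{1,m+1}$ holds the smallest unprimed entry still in the first row, since $m+1\le y+f$. This entry moves down, and a box of the first row is vacated. All later slides take place in the first row.

Thus exactly $z^*$ boxes of the second row are vacated, and $z^*\ge f$ by \eqref{eq:ineq}. The new strip of $2$'s has a prime exactly when a box of the first row is vacated before one of the second row, that is, when $f=1$. The new strip of $3$'s has a prime exactly when it meets the second row and has its smallest entry in the first row, that is, when $e=1$. The last assertion follows from \eqref{eq:ineq} by taking $(x,e)=(y,0)$ and $(x,e)=(z,1)$.
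\end{proof}

\subsection{The braid relations}

\begin{teo}\label{thm:braid}
The operators $\varsigma_1,\dots,\varsigma_{n-1}$ define an action of $\mathfrak S_n$ on $\B(\lambda/\mu,n)$.
\end{teo}

\begin{proof}
They are involutions, and distant ones commute. It remains to prove that $(\varsigma_1\varsigma_2)^3=\id$ on $\B(\nu,3)$. There $\eta=t_1t_2t_1$, the operators $\varsigma_1$ and $t_1$ commute, and $\varsigma_2=\eta\varsigma_1\eta$ by Corollary \ref{cor:rel}. Hence $\varsigma_1\varsigma_2=t_1(\varsigma_1t_2)^2t_1$, and we must show that
\begin{equation}\label{eq:six}
(\varsigma_1t_2)^6(T)=T .
\end{equation}
Both sides have the same weight, which settles the case $\ell(\nu)\le1$. The set of solutions of \eqref{eq:six} is stable under $\varsigma_1$ and $t_2$, so we may permute the weight of $T$.

\smallskip
\emph{Step 1: $\nu=(a,b)$, and $\wt(T)$ has an entry equal to $0$ or to $a$.} If $x=a$, then $T$ is the only tableau of its weight. If $v=0$, then four of the six factors of $(\varsigma_1t_2)^3$ merely rename a letter, and the middle factor $t_2$ switches the two strips of $T$. So $(\varsigma_1t_2)^3(T)=\varsigma_1t_1(T)=\gamma_{1,2}(T)$, and \eqref{eq:six} follows.

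\smallskip
\emph{Step 2: $\nu=(a,b)$ and $0<x,u,v<a$.} We construct a label that is invariant under $\varsigma_1$, is changed by $t_2$ through a fixed involution, and distinguishes the tableaux of each weight. These three properties imply \eqref{eq:six}. Put
\[
d=\min(z-e,\ z+v+f-b-1),\qquad d^*=\min(z^*-f,\ z^*+u+e-b-1).
\]
By Lemma \ref{lem:t2}, the operator $t_2$ exchanges $e$ with $f$ and $d$ with $d^*$. Let $h=e+f$. Since $d=z-e-b+\min(b,v+h-1)$, and similarly for $d^*$, we have
\[
d+d^*=N_h,\qquad\text{where } N_h=\sum_{w=x,u,v}\min(b,\,w+h-1)-2b-h .
\]
The numbers $N_0,N_1,N_2$ do not change when the weight is permuted. A tableau is determined by its weight together with $(e,f,d)$.

The second term in the definition of $d$ equals $a-y+f-1$. By \eqref{eq:ineq}, the two terms of $d$ are therefore at least $0$ and $2f-1$, respectively. Likewise those of $d^*$ are at least $0$ and $2e-1$. Consequently,
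\begin{align}
d^*=-1\ &\Longrightarrow\ e=0\ \text{ and }\ u=b-z^*\le b-f,\label{eq:a}\\
e=1\text{ and }d^*=0\ &\Longrightarrow\ z^*=f\ \text{ and }\ u\ge b-f+1.\label{eq:b}
\end{align}
Call $T$ \emph{upper} if $d^*=-1\ne d$, \emph{lower} if $d=-1\ne d^*$, and \emph{plain} otherwise. Define
\[
\Lambda(T)=\begin{cases}
(e,\,f,\,d,\,d^*)&\text{if $T$ is plain,}\\
(1,\,f,\,N_{1+f},\,0)&\text{if $T$ is upper,}\\
(e,\,1,\,0,\,N_{1+e})&\text{if $T$ is lower.}
\end{cases}
\]
Then $t_2$ exchanges the first two coordinates of $\Lambda$, and also the last two.

We check that $\Lambda(\varsigma_1T)=\Lambda(T)$. Unless $T$ is an end of a separated $1$-string, $\varsigma_1$ preserves $z,v,e,f$, and hence $d$ and $d^*$. At an end, $y$ equals $x$ or $u$, so $y<a$ and $d\ge0$. At the top we have $e=0$ and $z^*=b-u$, so $d^*=-1$ and the top is upper. At the bottom we have $e=1$ and $z^*=f$, so $d^*=0$ and the bottom is plain. Both have the label $(1,f,N_{1+f},0)$.

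Now take two tableaux with the same weight and the same label. If they are of the same kind, they have the same $(e,f,d)$ and are equal. An upper and a plain tableau cannot share a label, by \eqref{eq:a} and \eqref{eq:b}. After applying $t_2$, neither can a lower and a plain one. Suppose finally that one is upper and the other is lower. Then the first has $f=1$, the second has $e=1$, and $N_2=0$. By \eqref{eq:a} and its image under $t_2$, we have $u,v\le b-1$, and the lower tableau has $z=b-v$. It also has $z\le u-1$ by \eqref{eq:ineq}, so $u+v\ge b+1$. Hence
\[
N_2=\min(b,x+1)+u+v-2b=\min(u+v-b,\ a-b+1)\ge1,
\]
a contradiction.

\smallskip
\emph{Step 3: $\ell(\nu)=3$.} We have $\pi\varsigma_1=\varsigma_1\pi$ by Definition \ref{def:refl}, and $\pi t_2=t_2\pi$ by Proposition \ref{prop:pi}. By Steps 1 and 2, $(\varsigma_1t_2)^6(T)$ is $T$ or $\gamma(T)$. By \eqref{eq:moved} we may assume that all entries of $\wt(\pi(T))$ are positive. It then suffices to show that the twelve operators change the number of primes by an even amount in total.

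Let $U$ be one of the tableaux encountered. The operator $\varsigma_1$ changes the number of primes of $U$, by one, exactly when $U$ is an end of its $1$-string. As the weight of $\pi(U)$ is positive, this happens exactly when $\pi(U)$ is an end of a separated string, that is, when $\varsigma_1$ changes the number of primes of $\pi(U)$ by one. The operator $t_2$ preserves the number of primes of $\pi(U)$ by Lemma \ref{lem:t2}, and the sequence of projections returns to $\pi(T)$. So $\varsigma_1$ accounts for an even number of changes. The operator $t_2$ accounts for six, by Proposition \ref{prop:pi}.
\end{proof}

Since $\varsigma_i$ fixes the tableaux with $\wt_i=\wt_{i+1}$, each orbit of $\mathfrak S_n$ contains exactly one tableau of weakly decreasing weight, as in type $A$.

\begin{ex}
The tableau $T$ of Example \ref{ex:gamma} is the one used in \cite{R1} to show that $\sigma_1\sigma_2\sigma_1\ne\sigma_2\sigma_1\sigma_2$. In the two computations below only its first row changes:
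\begin{align*}
1\,1\,1\,1\,3'&\xrightarrow{\ \varsigma_1\ }1\,1\,2'\,2\,3'\xrightarrow{\ \varsigma_2\ }1\,1\,2'\,3'\,3\xrightarrow{\ \varsigma_1\ }1\,1\,1\,3'\,3,\\
1\,1\,1\,1\,3'&\xrightarrow{\ \varsigma_2\ }1\,1\,1\,1\,2\xrightarrow{\ \varsigma_1\ }1\,1\,1\,2\,2\xrightarrow{\ \varsigma_2\ }1\,1\,1\,3'\,3.
\end{align*}
\end{ex}

A coplactic reflection involves an independent choice for each two-row shape and each pair of opposite intermediate weights. The braid relations force every one of these choices.

\begin{teo}\label{thm:unique}
Let $n\ge3$. For each $i<n$, let $\rho^{(i)}$ be a weight-reversing permutation of every $\B(\kappa,2)$, and put $\rho_i=\rho^{(i)}_{i,i+1}$. If $\rho_1,\dots,\rho_{n-1}$ define an action of $\mathfrak S_n$ on every $\B(\nu,n)$, then $\rho_i=\varsigma_i$ for all $i$.
\end{teo}

\begin{proof}
Restricting to tableaux in three consecutive letters, we may take $n=3$. Both $\rho^{(1)}$ and $\rho^{(2)}$ are involutions. Let $\rho=\rho^{(1)}_{1,2}$ and $\rho'=\rho^{(2)}_{1,2}$. As in the previous proof, the braid relation becomes $(\rho\,t_2\,\rho'\,t_2)^3=\id$. This condition is symmetric in $\rho$ and $\rho'$, so it suffices to prove that $\rho=\varsigma_1$.

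Only the weights that occur twice in a string need to be considered. So let $P,Q>b\ge1$, put $a=P+Q+1-b$, and consider in $\B((a,b),3)$ the tableaux
\[
U_e=(P,Q,1;b,e,0),\qquad V_e=(Q,P,1;b,e,0).
\]
They lie in a $1$-string of shape $(P+Q-b,b)$, and we must exclude $\rho(U_0)=V_1$.

If the letter $1$ or the letter $2$ occurs exactly once in a tableau, its weight occurs once in its $1$-string, so $\rho$ and $\rho'$ agree with $\varsigma_1$ on it. On the weight $(P,Q,1)$ the braid relation therefore reads $\rho'w=w\rho$, where $w=t_2\varsigma_1t_2\varsigma_1t_2$. By Lemma \ref{lem:t2}, the five factors of $w$ act as follows:
\begin{align*}
U_0&\mapsto(P,1,Q;0,0,0)\mapsto(1,P,Q;0,0,0)\mapsto(1,Q,P;0,0,0)\\
&\mapsto(Q,1,P;0,0,0)\mapsto V_0,\\
V_1&\mapsto(Q,1,P;0,0,1)\mapsto(1,Q,P;0,0,1)\mapsto(1,P,Q;1,1,0)\\
&\mapsto(P,1,Q;1,0,0)\mapsto(P,Q,1;b-1,0,0).
\end{align*}
If $\rho(U_0)=V_1$, then $\rho'(V_0)=w(V_1)$ has $z=b-1$. This is impossible, since $\rho'$ preserves each $1$-string.
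\end{proof}

\section{The cactus group actions on the shifted tableau crystal}\label{sec:cactus}

We now consider every way of replacing the Schützenberger involution by a map with the same effect on weights and on the colours of strings.

\begin{defin}\label{def:local}
A \emph{local family} on $n$ letters consists of a permutation $\xi$ of each $\B(\nu,k)$, for $2\le k\le n$, that reverses the weight and maps $i$-strings onto $(k-i)$-strings. It is \emph{admissible} if $\xi$ is an involution on each $\B(\nu,2)$, and $\xi\in\{\eta,\eta\gamma\}$ on each $\B(\nu,k)$ with $k\ge3$. This choice may depend on $\nu$ and $k$.
\end{defin}

For type $A$ crystals the Schützenberger involution is the only local family, because a string has at most one element of each weight.

Fix an admissible family $\xi$ on $k-1$ letters. A \emph{symmetry} of $\B(\nu,k)$ is a weight-preserving permutation that maps $i$-strings onto $i$-strings for all $i$, and commutes with $\xi_{p,q}$ for all $[p,q]\subsetneq[1,k]$. The symmetries form a group. It contains $\gamma$, by Proposition \ref{prop:gamma} and Corollary \ref{cor:rel}. The next three lemmas bound this group.

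\begin{lema}\label{lem:conn}
Let $\mathcal P$ be the set of tableaux in $\B((a,b),3)$ in which all three letters occur. Let $\sim$ be the equivalence relation on $\mathcal P$ generated by $T\sim t_1(T)$, by $T\sim t_2(T)$, and by lying in the same separated $1$-string. Then $\sim$ has a single class.
\end{lema}

\begin{proof}
If $(a,b)=(2,1)$, then $\mathcal P$ has one element. Otherwise each class contains a tableau with $x\ge2$, and then $z+z^*\ge1$. So each class contains a separated string $S(v,z,f)$ with $v\ge1$, and it suffices to connect these strings.

Suppose that $z=b$, so that $f=0$. By Lemma \ref{lem:t2}, the operator $t_2t_1t_2$ sends the bottom and the top of $S(v,b,0)$ to
\[
(v,y,b;\min(b,v),1,0)\qquad\text{and}\qquad(v,b,y;\min(b,v-1),0,0),
\]
respectively. By the first formula, $S(v,b,0)$ is equivalent to $S(b,b,0)$ if $v\ge b$, and to a string with $0<z<b$ otherwise. This finishes the proof for $b=1$. For $b\ge2$, the second formula connects $S(b,b,0)$ to a string with $z=b-1$.

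Suppose now that $0<z<b$. The operator $t_2$ sends the top of $S(v,z,f)$ into $S(z,b-z,0)$. So all strings with a given value of $z$ are equivalent. One of them is $S(a-z,z,1)$, of shape $(b,z)$, and $t_2$ sends its bottom into a string with $z=1$.
\end{proof}

\begin{lema}\label{lem:three}
A symmetry $\phi$ of $\B(\nu,3)$ satisfies $\phi(T)\in\{T,\gamma(T)\}$ for all $T$. In particular, $\phi^2=\id$ and $\phi\gamma=\gamma\phi$. If $\phi$ also commutes with $\eta$, then $\phi\in\{\id,\gamma\}$.
\end{lema}

\begin{proof}
If $\ell(\nu)\le1$, each weight occurs once and $\phi=\id$. Otherwise we give $T$ the coordinates $(x,u,v;z,e,f)$ of Section \ref{sec:sym}, using those of $\pi(T)$ when $\ell(\nu)=3$. By Proposition \ref{prop:pi}, Lemma \ref{lem:t2} describes the effect of $t_2$ on the coordinates in both cases.

Put $\psi=t_1\phi t_1$. Both $\psi$ and $t_2\psi t_2=t_1(\eta\phi\eta)t_1$ preserve weights and map $1$-strings onto $1$-strings. The shape of a string is determined by its weights. Hence $\psi$ preserves $z$, and also the coordinate $z^*$ given by $z^*(T)=z(t_2T)$. The coordinate $f$ is constant on a $1$-string, and by Lemma \ref{lem:t2} it equals the value of $z^*$ at the elements of the string with $x=\max(z,1)$. So $\psi$ preserves $f$. The same argument applies to $t_2\psi t_2$ and shows that $\psi$ preserves $e$; recall that $e=0$ when $x=0$. Thus $\psi$ preserves all coordinates, and $\psi(T)\in\{T,\gamma(T)\}$. Since $\gamma$ commutes with $t_1$, the first assertion follows.

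Now let $\ell(\nu)=3$ and suppose that $\phi$ commutes with $\eta$. Then $\psi$ commutes with $t_2$ and with $\xi_{1,2}$. The set of tableaux moved by $\psi$ is $\pi^{-1}(X)$ for some $X\subseteq\mathcal P$, and $X$ is stable under $t_2$. The preimage of a separated string in $\mathcal P$ consists of two $1$-strings exchanged by $\gamma$. As $\psi$ either preserves or exchanges these two, the string is disjoint from $X$ or contained in it. If $\pi(T)$ lies in a collapsed string, then $\pi\xi_{1,2}(T)=t_1\pi(T)$, by comparing weights. Therefore $X$ is stable under $t_1$ as well. By Lemma \ref{lem:conn}, $X$ is empty or equal to $\mathcal P$.
\end{proof}

For more letters we work downwards from the highest weight element, in the spirit of the uniqueness proof in \cite{GL}.

\begin{lema}\label{lem:four}
For $k\ge4$, the only symmetries of $\B(\nu,k)$ are $\id$ and $\gamma$.
\end{lema}

\begin{proof}
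Call $\sum_i i\cdot\wt_i(T)$ the \emph{depth} of $T$. We first locate the tableaux of least depth moved by $\gamma$ in $\B(\kappa,m)$, where $\ell(\kappa)=m\ge3$. Every weight is $\kappa$ minus a sum of simple roots. So by \eqref{eq:moved} there are two types.
\begin{itemize}
\item \emph{Type 1: $\kappa_{m-1}\ge\kappa_m+2$.} They are all the tableaux of weight $\kappa-\alpha_{m-1}$.
\item \emph{Type 2: $\kappa_{m-1}=\kappa_m+1$.} They are all the tableaux of weight $\kappa-\alpha_{m-2}-\alpha_{m-1}$.
\end{itemize}
These weights occur, because a lowering operator of colour $i$ applies whenever $\wt_i>\wt_{i+1}$. For the same reason, in type 2 one of these tableaux is not $(m-2)$-highest. None of them is $(m-1)$-highest: in type 1 this follows from (C2), and in type 2 the last two entries of the weight are equal and positive.

Let $\phi$ be a symmetry, and let $I$ be $[1,k-1]$ or $[2,k]$. If $\phi$ preserves an $I$-component, it induces a symmetry on it that commutes with $\xi$. By induction on $k$, or by Lemma \ref{lem:three} when $k=4$, this induced symmetry is $\id$ or $\gamma$.

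In particular this applies to the $[2,k]$-component $C_0$ of $Y_\nu$, whose shape is $(\nu_2,\dots,\nu_k)$. If $\ell(\nu)<k$, then $\phi$ is the identity on $C_0$. If $\ell(\nu)=k$, the symmetry $\gamma$ is not the identity on $C_0$, by \eqref{eq:moved}. Replacing $\phi$ by $\phi\gamma$ if necessary, we may assume that $\phi$ is the identity on $C_0$.

Suppose that $\phi\ne\id$, and let $M$ be the set of tableaux of least depth moved by $\phi$. We make two observations about $T\in M$.
\begin{enumerate}
\item[(a)] Suppose that $T$ is not the highest weight element of its $I$-component $C$. That element is fixed, so $\phi$ preserves $C$ and induces $\gamma$. Then $M\cap C$ is the set of type 1 or 2 described above. In particular, $T$ is not $j$-highest for the last colour $j$ of $I$.
\item[(b)] Suppose that $T$ is not $i$-highest. Then $\phi$ fixes the top of its $i$-string, so $\phi(T)$ differs from $T$ only in the letters $i$ and $i+1$.
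\end{enumerate}

Let $T\in M$. As $T\ne Y_\nu$, it fails to be highest for some colour. If this colour is $1$, then (a) for $[1,k-1]$ shows that $T$ is not $(k-2)$-highest, and $k-2\ge2$. So (a) always applies to $[2,k]$, and $T$ is not $(k-1)$-highest. Since $\{1,2\}$ and $\{k-1,k\}$ are disjoint and $\phi(T)\ne T$, it follows from (b) that \emph{every element of $M$ is $1$-highest}.

Let $C$ be the $[2,k]$-component of $T$, and let $T^+$ be its highest weight element. We claim that $T^+$ is $1$-highest. If $C$ has type 1, or if $k\ge5$, then $T^+$ is obtained from $T$ by raising operators of colours at least $3$, and the claim follows from (C1). If $k=4$ and $C$ has type 2, choose $T\in M\cap C$ that is not $2$-highest. Then (a) applies to its $[1,3]$-component. This component has type 1, because all elements of $M$ are $1$-highest. So its highest weight element $T'$ is obtained from $T$ by one raising operator of colour $2$. Thus $T'\in C$ has weight $\wt(T^+)-\alpha_3$, and $T^+$ is obtained from $T'$ by a raising operator of colour $3$. Since $T'$ is $1$-highest, so is $T^+$.

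Hence $T^+=Y_\nu$ and $C=C_0$. This contradicts $\phi(T)\ne T$.
\end{proof}

\begin{defin}\label{def:group}
Let $\widetilde J_n$ be the group with generators $s_{p,q}$ and $g_{p,q}$, for $1\le p<q\le n$, and the following relations, in which $h$ stands for either $s$ or $g$.
\begin{enumerate}
\item Every generator is an involution.
\item Generators attached to disjoint intervals commute.
\item $s_{p,q}\,h_{l,m}=h_{p+q-m,\,p+q-l}\,s_{p,q}$ and $g_{p,q}\,h_{l,m}=h_{l,m}\,g_{p,q}$, for $[l,m]\subseteq[p,q]$.
\item The elements $r_i=s_{i,i+1}\,g_{i,i+1}$ satisfy $(r_ir_{i+1})^3=1$.
\end{enumerate}
The \emph{cactus group} $J_n$ \cite{HK} is presented by the $s_{p,q}$ and those relations above that involve only them.
\end{defin}

There is a homomorphism $\widetilde J_n\to J_n$ that fixes each $s_{p,q}$, sends $g_{i,i+1}$ to $s_{i,i+1}$, and sends the other $g_{p,q}$ to $1$. There is also a homomorphism $\widetilde J_n\to\mathfrak S_n$ that sends $s_{p,q}$ to the reversal of $[p,q]$ and each $g_{p,q}$ to $1$. They show that the $s_{p,q}$ generate a copy of $J_n$ in $\widetilde J_n$, and that the $r_i$ generate a copy of $\mathfrak S_n$.

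\begin{teo}[Main result]\label{thm:main}
Let $n\ge3$.
\begin{enumerate}
\item The group $\widetilde J_n$ acts on every shifted tableau crystal $\B(\lambda/\mu,n)$ by $s_{p,q}\mapsto\eta_{p,q}$ and $g_{p,q}\mapsto\gamma_{p,q}$. This action restricts to Rodrigues's action on $J_n$, and to $r_i\mapsto\varsigma_i$ on $\mathfrak S_n$.
\item Let $\xi$ be a local family on $n$ letters. Then $s_{p,q}\mapsto\xi_{p,q}$ defines an action of $J_n$ on every $\B(\lambda/\mu,n)$ if and only if $\xi$ is admissible.
\item For admissible $\xi$, the braid relations $(\xi_{i,i+1}\xi_{i+1,i+2})^3=\id$ hold on all these crystals if and only if $\xi_{i,i+1}=\varsigma_i$ for all $i$. In particular, the reduced cactus group acts by $s_{p,q}\mapsto\eta_{p,q}\gamma_{p,q}$.
\end{enumerate}
\end{teo}

\begin{proof}
The first two relations of Definition \ref{def:group} hold by construction. The third may be checked on $\B(\nu,q-p+1)$. There it is Corollary \ref{cor:rel} for $\xi=\eta$ and for $\xi=\gamma$, which applies by Proposition \ref{prop:gamma}. The fourth is Theorem \ref{thm:braid}. This proves the first part.

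An admissible family consists of involutions that commute with $\eta$ and $\gamma$. So Corollary \ref{cor:rel} gives the cactus relations for it in the same way.

Conversely, suppose that $\xi$ defines an action. Restricting to tableaux in the first $k$ letters gives an action of $J_k$ on each $\B(\nu,k)$. For $k=2$ this says that $\xi$ is an involution. Let $k\ge3$, and assume by induction that $\xi$ is admissible on $k-1$ letters. Put $\phi=\eta\xi$ on $\B(\nu,k)$. It preserves the weight and maps $i$-strings onto $i$-strings. For $[p,q]\subsetneq[1,k]$, both $\xi$ and $\eta$ conjugate $\xi_{p,q}$ to $\xi_{k+1-q,k+1-p}$, by the cactus relation and by Corollary \ref{cor:rel}. Thus $\phi$ is a symmetry. If $k\ge4$, then $\phi\in\{\id,\gamma\}$ by Lemma \ref{lem:four}. If $k=3$, then $\phi^2=\id$ by Lemma \ref{lem:three}, and $(\eta\phi)^2=\xi^2=\id$. So $\phi$ commutes with $\eta$, and the same lemma gives $\phi\in\{\id,\gamma\}$. This proves the second part.

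The third part follows from Theorems \ref{thm:braid} and \ref{thm:unique}.
\end{proof}

Chmutov, Glick and Pylyavskyy \cite[Theorem 1.8]{CGP} present $J_n$ by generators of Bender--Knuth type, the first two being $\bar t_1=s_{1,2}$ and $\bar t_2=s_{1,2}s_{1,3}s_{1,2}$. Since $(\bar t_1\bar t_2)^2=s_{2,3}s_{1,2}$, the action $s_{p,q}\mapsto\eta_{p,q}\gamma_{p,q}$ provides involutions on shifted tableaux that satisfy all the relations of that presentation, together with the Berenstein--Kirillov relation $(\bar t_1\bar t_2)^6=1$ that fails in \cite{R3}.

\end{document}
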